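\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{\bf Homogenization with Ces\`aro averages: a necessary and sufficient condition, fully nonlinear PDEs and the optimal rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
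We consider parabolic equations, and the associated systems of SDE--BSDE, whose coefficients oscillate rapidly in one direction and are neither periodic nor ergodic. The diffusion may degenerate in all other directions. We prove that the SDE--BSDE converges for all data if and only if the suitably weighted coefficients have pointwise Ces\`aro averages. The convergence then holds in the uniform topology, and in the elliptic case the process $Z$ converges as well. We next homogenize fully nonlinear Isaacs equations, without convexity or uniform ellipticity. The averaged operator may jump across a hyperplane, and we show that its viscosity solutions are nevertheless unique. For uniformly elliptic semilinear equations we obtain an error estimate of optimal order. These results strengthen and extend theorems of Bahlali, Elouaflin and Pardoux.
\end{abstract}

\noindent{\bf Key words}: \textit{homogenization, Ces\`aro averages, backward stochastic differential equations (BSDEs), Isaacs equations, discontinuous coefficients, comparison principle, rate of convergence.}

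\section{Introduction}

The simplest instance of the problem studied here is the equation
$$\partial_tu=a(x/\eps)\,\partial^2_{x}u,\qquad x\in\R,$$
where $a$ lies between two positive constants. After division by $a$, its only coefficient is $1/a(x/\eps)$, and the homogenized equation is found by replacing this function with its weak limit. Periodicity is not needed for that. The weak limit exists precisely when $1/a$ has a mean value on each half-line. If the two means differ, the homogenized equation is discontinuous at the origin.

Most of homogenization theory deals with periodic or stationary ergodic media. We refer to \cite{BLP} for linear equations, to \cite{D,P} for the approach to semilinear and quasilinear equations through BSDEs, and to \cite{CSW,Ev} for fully nonlinear equations.

The multidimensional version of the above example is due to Khasminskii and Krylov \cite{KK}. Write $x=(x_1,x_2)\in\R\times\R^d$ and $g^\eps(x,\cdot)=g(x_1/\eps,x_2,\cdot)$, and consider
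\begin{equation}\label{fb}
\left\{\begin{aligned}
X^\eps_s&=x+\int_0^sb^\eps(X^\eps_r)\,dr+\int_0^s\sigma^\eps(X^\eps_r)\,dW_r,\\
Y^\eps_s&=\cH(X^\eps)+\int_s^tf^\eps(X^\eps_r,Y^\eps_r,Z^\eps_r)\,dr-\int_s^tZ^\eps_r\,dM^{X^\eps}_r,\qquad 0\le s\le t,
\end{aligned}\right.
\end{equation}
where $M^{X^\eps}$ is the martingale part of $X^\eps=(X^{1,\eps},X^{2,\eps})$. The fast motion $X^{1,\eps}/\eps$ has no invariant probability. In \cite{KK} the limit of $X^\eps$ is described by Ces\`aro averages, provided that the limit SDE is weakly unique. That uniqueness was studied by Krylov \cite{K2}.

When $\cH(X^\eps)=H(X^\eps_t)$ and $a=\frac12\sigma\sigma^\top$, the system \eqref{fb} represents the solution of
\begin{equation}\label{semi}
\partial_tv^\eps=\tr(a^\eps D^2v^\eps)+Dv^\eps\, b^\eps+f^\eps(x,v^\eps,Dv^\eps),\qquad v^\eps(0,\cdot)=H.
\end{equation}
Bahlali, Elouaflin and Pardoux \cite{BEP1} proved, for $f$ independent of $z$, that $(Y^\eps,\int Z^\eps dM^{X^\eps})$ converges in law in Jakubowski's $\mathbf S$-topology, and that $v^\eps$ converges pointwise to an $L^p$-viscosity solution of the averaged equation. In \cite{BEP2} they allowed $f$ to depend on $z$, the limit being a Sobolev solution. As far as we know, \cite{BEP2} is the strongest result on this problem. Both papers assume uniform ellipticity, two bounded derivatives in the slow variables, and a uniform form of Ces\`aro convergence for the coefficients and for these derivatives. They give no rate, and the equation is linear in $D^2v^\eps$.

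\medskip
This paper has three aims.
\begin{enumerate}
\item We show that pointwise Ces\`aro convergence of the weighted coefficients is \emph{necessary and sufficient} for the convergence of \eqref{fb}, and that this convergence holds in the \emph{uniform} topology. No derivative of the coefficients is used, and ellipticity is required only in the direction $x_1$. The BSDE may be multidimensional, with a path dependent terminal value. In the elliptic case $Z^\eps$ itself converges in law in $L^2(0,t)$.
\item We homogenize the \emph{fully nonlinear} equation
\begin{equation}\label{full}
\partial_tv^\eps=F\big(\tfrac{x_1}{\eps},x_2,v^\eps,Dv^\eps,D^2v^\eps\big),\qquad v^\eps(0,\cdot)=H,
\end{equation}
where $F$ is an Isaacs operator, possibly nonconvex and degenerate in $x_2$. We compute the averaged operator and prove a comparison principle for it.
\item For \eqref{semi} with bounded, uniformly elliptic coefficients and smooth $H$, we bound the error by the first power of the defect in the Ces\`aro convergence. This order is \emph{optimal}.
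\end{enumerate}

For the first point we do not prove tightness of $Y^\eps$. We approximate the solution of the limit BSDE by elementary functionals of the path, evaluate them along $X^\eps$, and obtain an approximate solution of \eqref{fb}. This is in the spirit of the robustness theory of Briand, Delyon and M\'emin \cite{BDM}. The one-dimensional corrector behind our averaging lemma comes from \cite{KK}. For scalar SDEs, necessary and sufficient conditions of convergence go back to Kulinich \cite{Ku} and Makhno \cite{Ma}, and BSDEs with weakly convergent coefficients were studied in the Meyer--Zheng topology in \cite{MY}. We recover the generator from small time asymptotics as in \cite{BCHMP}.

For the second point we solve the equation for $\partial^2_{x_1}v^\eps$ and average the result. Convergence follows from Evans' perturbed test functions \cite{Ev} and the half-relaxed limits of Barles and Perthame, once comparison is known for the limit. That is the main difficulty. For uniformly elliptic operators $F^\pm(D^2u)$, comparison across a flat interface is proved in \cite{SS,JSC}. For first order equations, and for equations that degenerate at the interface, uniqueness requires an additional junction condition \cite{BC,IN}. The recent preprint \cite{Oh} also deals with comparison for discontinuous Hamiltonians. Our proof uses none of these results. It doubles the normal and tangential variables at very different scales, bounds the normal gradient by a concave barrier as in Ishii and Lions \cite{IL}, and absorbs the jump of the operator with a smoothed multiple of $|x_1|$. The last device is an analytic counterpart of the local time arguments of \cite{LG}.

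The third point combines the Sobolev estimates of Kim and Krylov \cite{KiK}, already used in \cite{BEP2}, with Stampacchia's truncation method \cite{St}.

Section 2 contains the notations and assumptions, and Section 3 the three theorems. They are proved in Sections 4, 5 and 6. The appendix states the main results that we quote.

\section{Notations and assumptions}

\subsection{Notations}

Coordinates in $\R^{d+1}$ are numbered $0,\dots,d$. The index $0$ and the basis vector $e_0$ correspond to $x_1$. Gradients are row vectors, matrices carry the Hilbert--Schmidt norm, $\jb x=(1+|x|^2)^{1/2}$ for a vector $x$, and $B_R=\{x_2:|x_2|\le R\}$. The bracket of a process $U$ is written $[U]$, and $\cS^p$ is the space of continuous processes with norm $(\E\sup_{s\le t}|U_s|^p)^{1/p}$. A modulus is a continuous nondecreasing function vanishing at $0$.

The fast variable is called $\xi$. The coefficients $\sigma(\xi,x_2)\in\R^{(d+1)\times k}$, $b(\xi,x_2)\in\R^{d+1}$ and $f(\xi,x_2,y,z)\in\R^m$ are Borel, with $y\in\R^m$ and $z\in\R^{m\times(d+1)}$. We put
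$$a=\tfrac12\sigma\sigma^\top,\qquad \rho=1/a_{00}.$$
A function $g(\xi,\cdot)$ \emph{has Ces\`aro averages} if the limits
$$g^+(\cdot)=\lim_{\xi\to+\infty}\frac1\xi\int_0^\xi g(r,\cdot)\,dr,\qquad g^-(\cdot)=\lim_{\xi\to-\infty}\frac1\xi\int_0^\xi g(r,\cdot)\,dr$$
exist for each value of the other variables. We then set $g^\pm=g^+1_{\{x_1>0\}}+g^-1_{\{x_1\le0\}}$. The symbol $\rightharpoonup$ denotes weak-$*$ convergence in $L^\infty(\R,dx_1)$ for each value of the other variables. Testing against indicators of intervals shows that a function $g$ bounded in $\xi$ has Ces\`aro averages if and only if $g^\eps$ converges in this sense as $\eps\to0$, and then $g^\eps\rightharpoonup g^\pm$. The averaged coefficients are
$$\bar a=\frac{(\rho a)^\pm}{\rho^\pm},\qquad\bar b=\frac{(\rho b)^\pm}{\rho^\pm},\qquad\bar f=\frac{(\rho f)^\pm}{\rho^\pm},\qquad\bar\sigma=(2\bar a)^{1/2}.$$

For \eqref{full} we take $m=1$ and a family $(\sigma^{\alpha\beta},b^{\alpha\beta},f^{\alpha\beta})$ indexed by two arbitrary nonempty sets. For a symmetric matrix $S$ and $q\in\R$, let
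\begin{align*}
F^{\alpha\beta}(\xi,x_2,y,z,S)&=\tr\big(a^{\alpha\beta}(\xi,x_2)S\big)+z\,b^{\alpha\beta}(\xi,x_2)+f^{\alpha\beta}(\xi,x_2,y,z),\\
F(\xi,x_2,y,z,S)&=\inf_\alpha\sup_\beta F^{\alpha\beta},\\
G(\xi,x_2,y,q,z,S)&=\inf_\alpha\sup_\beta\ \rho^{\alpha\beta}\,(F^{\alpha\beta}-q).
\end{align*}
Under the assumptions below, $G^+$ and $G^-$ are continuous, and decreasing in $q$ with slope at most $-1/K$. We define $F_+$ and $F_-$ as their roots:
\begin{equation}\label{Fbar}
q=F_\iota(x_2,y,z,S)\iff G^\iota(x_2,y,q,z,S)=0,\qquad\iota\in\{+,-\}.
\end{equation}
The averaged operator is $\bar F=F_+1_{\{x_1>0\}}+F_-1_{\{x_1\le0\}}$. If $a_{00}^{\alpha\beta}$ does not depend on $(\alpha,\beta)$, this reduces to $\bar F=(\rho F)^\pm/\rho^\pm$.

\subsection{Assumptions}

Let $K\ge1$ and $\ell\ge1$ be constants.

\begin{description}
\item[(A1)] For each $R$, $\sigma$ and $b$ are Lipschitz in $x_2\in B_R$, uniformly in $\xi$.
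\item[(A2)] $K^{-1}\le a_{00}\le K$, \ $|b_0|\le K$, \ $|\sigma|+|b|\le K\jb{x_2}$.
\item[(A3)] $|f(\xi,x_2,0,0)|\le K\jb{x_2}^\ell$ and
$$|f(\xi,x_2,y,z)-f(\xi,x_2,y',z')|\le K\big(|y-y'|+|(z-z')\sigma(\xi,x_2)|\big).$$
For each $R$ there is a modulus $\omega_R$ such that, if $|x_2|,|x_2'|,|y|\le R$,
$$|f(\xi,x_2,y,z)-f(\xi,x_2',y,z)|\le\omega_R\big(|x_2-x_2'|(1+|z|)\big).$$
\item[(B1)] $\rho$, $\rho a$ and $\rho b$ have Ces\`aro averages.
\item[(B2)] $\rho f$ has Ces\`aro averages.
\item[(C)] The triples $(\sigma^{\alpha\beta},b^{\alpha\beta},f^{\alpha\beta})$ satisfy (A1)--(A3) with common constants and moduli. The function $G$ is continuous in $\xi$ and has Ces\`aro averages.
\item[(D)] $m=1$ and $a\ge K^{-1}I$. The functions $\sigma$, $b$, $f(\cdot,\cdot,0,0)$ are bounded, and $\sigma,b,f$ are Lipschitz in $(x_2,y,z)$, uniformly in $\xi$. Moreover $H\in C^3_b(\R^{d+1})$.
\end{description}
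We write {\bf(A)} for (A1)--(A3) and {\bf(B)} for (B1)--(B2). The hypotheses of \cite{BEP1}, and those of \cite{BEP2}, imply (A) and (B), as well as (C) for a family with one element. Condition (D) is used only for the rate.

\section{The main results}

The averaged system is
\begin{equation}\label{fbbar}
\left\{\begin{aligned}
X_s&=x+\int_0^s\bar b(X_r)\,dr+\int_0^s\bar\sigma(X_r)\,dW_r,\\
Y_s&=\cH(X)+\int_s^t\bar f(X_r,Y_r,Z_r)\,dr-\int_s^tZ_r\,dM^X_r.
\end{aligned}\right.
\end{equation}
Forward equations are understood in the weak sense. The BSDE is solved in the augmented filtration of $X$, with $Y\in\cS^2$ and $\E\int_0^t|Z_r\bar\sigma(X_r)|^2dr<\infty$, and uniqueness refers to $(Y,Z\bar\sigma(X))$. The same conventions apply to \eqref{fb}. The functional $\cH:C([0,t];\R^{d+1})\to\R^m$ and the function $H$ are always continuous with polynomial growth. We put $N=\int_0^\cdot Z\,dM^X$ and $N^\eps=\int_0^\cdot Z^\eps dM^{X^\eps}$.

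\begin{theorem}\label{th1}
Assume (A). Then \eqref{fb} has a unique solution, and the following hold.
\begin{enumerate}
\item[(i)] Under (B), for all $t$, $x$ and $\cH$, the system \eqref{fbbar} has a unique solution, and $(X^\eps,Y^\eps,N^\eps)$ converges in law to $(X,Y,N)$ in $C([0,t];\R^{d+1+2m})$ with the uniform topology. In particular the numbers $Y^\eps_0$ converge to $Y_0$.
\item[(ii)] If moreover $a\ge K^{-1}I$, then $Z^\eps$ converges in law to $Z$ for the norm topology of $L^2(0,t)$, jointly with the processes in (i).
\item[(iii)] Conversely, if $X^\eps$ converges in law for all $(t,x)$, then (B1) holds. If in addition $Y^\eps_0$ converges for all $(t,x)$ whenever the terminal value is an affine function of $X^\eps_t$, then (B2) holds.
\end{enumerate}
\end{theorem}

We turn to \eqref{full} and to the averaged problem
\begin{equation}\label{fullbar}
\partial_tv=\bar F(x,v,Dv,D^2v),\qquad v(0,\cdot)=H.
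\end{equation}
We use Ishii's definition of viscosity solutions, see \cite{CIL}. Upper and lower stars denote semicontinuous envelopes.

\begin{definition}
Let $\mathcal F$ be $F^\eps$ or $\bar F$. An upper semicontinuous function $u$ on $\R_+\times\R^{d+1}$ is a \emph{subsolution} if $\partial_t\phi\le\mathcal F^*(x,u,D\phi,D^2\phi)$ at every local maximum of $u-\phi$ with $t>0$, for every $\phi\in C^2$. \emph{Supersolutions} are defined symmetrically, with $\mathcal F_*$. A function $v$ is a \emph{viscosity solution} if $v^*$ is a subsolution, $v_*$ is a supersolution, and $v^*(0,\cdot)=v_*(0,\cdot)=H$. Subsolutions, supersolutions and solutions are required to have polynomial growth in $x$, locally uniformly in $t$.
\end{definition}

Thus on $\{x_1=0\}$ a subsolution of \eqref{fullbar} only has to satisfy $\partial_t\phi\le\max(F_+,F_-)$, and the test functions are smooth across the interface.

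\begin{theorem}\label{th2}
Assume (C).
\begin{enumerate}
\item[(i)] If $u$ is a subsolution and $w$ a supersolution of \eqref{fullbar}, and $u(0,\cdot)\le w(0,\cdot)$, then $u\le w$.
\item[(ii)] Problem \eqref{fullbar} has a unique viscosity solution $v$, and $v$ is continuous.
\item[(iii)] Problem \eqref{full} has a viscosity solution for each $\eps>0$. Any family $(v^\eps)$ of such solutions converges to $v$, locally uniformly on $\R_+\times\R^{d+1}$.
\end{enumerate}
\end{theorem}

\begin{remark}
In the setting of \cite{BEP1,BEP2}, $Y_0^\eps$ is a viscosity solution of \eqref{semi}. Hence $v(t,x)=Y_0$. The limit found in those papers is therefore characterized by smooth test functions, and the convergence to it is locally uniform.
\end{remark}

To measure the defect in the Ces\`aro convergence, set for $g\in\{1,a,b,f\}$
$$\Gamma^\eps_g(x,y,z)=\int_0^{x_1}\big(\rho^\eps g^\eps-(\rho g)^\pm\big)(r,x_2,y,z)\,dr.$$
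Let $\Delta_\eps$ be the least constant such that, for these four functions and all $x$,
$$|\Gamma^\eps_g(x,0,0)|+\operatorname{Lip}_{(y,z)}\Gamma^\eps_g(x,\cdot,\cdot)\le\Delta_\eps(1+|x_1|).$$

\begin{theorem}\label{th3}
Assume (A), (B), (D). Let $v^\eps(t,x)=Y^\eps_0$ and $v(t,x)=Y_0$, the terminal values being $H(X^\eps_t)$ and $H(X_t)$.
\begin{enumerate}
\item[(i)] For each $T$ there is $C$ such that, for all $\eps>0$, $t\le T$ and $x\in\R^{d+1}$,
$$|v^\eps(t,x)-v(t,x)|\le C(1+|x_1|)\,\Delta_\eps.$$
\item[(ii)] Let $\sigma=I$, $b=0$, $H=0$ and $f=\varphi(|\xi|)$, where $\varphi$ is bounded and decreases to $0$. Then for each $t>0$ there is $c_t>0$ such that $v^\eps(t,0)-v(t,0)\ge c_t\Delta_\eps$ for all $\eps$.
\end{enumerate}
\end{theorem}

\begin{remark}
Let $0<\nu\le1$. If the Ces\`aro means converge like $|\xi|^{-\nu}$, uniformly in $x_2$ and in Lipschitz norm in $(y,z)$, then $\Delta_\eps\le C\eps^\nu$. By (ii) the order $\eps^\nu$ is attained, for $\varphi(r)=(1+r)^{-\nu}$ if $\nu<1$ and for $\varphi(r)=(1+r)^{-2}$ if $\nu=1$. We claim no rate for degenerate or fully nonlinear equations.
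\end{remark}

\section{Proof of Theorem \ref{th1}}

\subsection{Well-posedness and a priori estimates}

In this subsection $(\sigma,b,f)$ is any triple satisfying (A), we take $\eps=1$, and we drop the index $\eps$. The results apply to $(\sigma^\eps,b^\eps,f^\eps)$, which satisfies (A) with the same constants.

Let $\sigma_0$ be the row of index $0$ of $\sigma$, and $e=\sigma_0^\top/|\sigma_0|$. The $(d+1)\times(1+k)$ matrix
\begin{equation}\label{Sigma}
\Sigma=\sqrt\rho\;\sigma\,\big(e,\ I-ee^\top\big)
\end{equation}
satisfies $\Sigma\Sigma^\top=2\rho a$, and \emph{its row of index $0$ is the constant} $(\sqrt2,0,\dots,0)$. It is locally Lipschitz with linear growth in $x_2$, uniformly in the first variable. The uniqueness statement in the next lemma is of the kind proved in \cite{K2}; we include a proof under (A).

\begin{lemma}\label{sde}
The forward equation has a weak solution, unique in law. For $p\ge2$, $0\le r\le s\le t$ and every Borel function $h\ge0$ on $\R$,
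\begin{gather}
\E\sup_{r\le u\le s}|X_u-X_r|^p\le C_p(s-r)^{p/2},\label{mom}\\
\E\int_0^sh(X^1_u)\,du\le C\sqrt s\,\|h\|_{L^1(\R)}.\label{occ}
\end{gather}
The constants depend on the coefficients only through $K$.
\end{lemma}

\begin{proof}
The time change with clock $\int_0^\cdot a_{00}(X_r)dr$ is invertible, and transforms weak solutions into weak solutions of $d\tilde X=\rho b(\tilde X)ds+\Sigma(\tilde X)d\tilde W$. Next apply Girsanov's theorem to the first component $\tilde W^0$ of $\tilde W$, with the bounded integrand $\rho b_0/\sqrt2$. This operation is also invertible. It replaces the drift by $\rho b-(\rho b_0/\sqrt2)\Sigma^0$, where $\Sigma^0$ is the first column of $\Sigma$, and the component of index $0$ of this drift vanishes. In the resulting system $\tilde X^1=x_1+\sqrt2\tilde W^0$. The component $\tilde X^2$ then solves an equation with adapted random coefficients, which are locally Lipschitz with linear growth. So this system has a unique strong solution, and the first assertion follows.

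Estimate \eqref{mom} is standard under (A2). The drift and the diffusion coefficient of $X^1$ are bounded, so Tanaka's formula bounds the expected local time of $X^1$ at any level by $\E|X^1_s-x_1|+Ks\le C\sqrt s$. Since $d[X^1]\ge2K^{-1}ds$, the occupation times formula gives \eqref{occ}.
\end{proof}

\begin{lemma}\label{bsde}
The BSDE has a unique solution $(Y,Z)$, and $Y_0$ is deterministic. Suppose that $(\hat Y,\hat Z)$ has the same integrability and satisfies
$$d\hat Y_s=-\big(f(X_s,\hat Y_s,\hat Z_s)+\pi_s\big)ds+\hat Z_s\,dM^X_s.$$
Then, with $C$ depending only on $K$ and on an upper bound for $t$,
\begin{equation}\label{stab}
\|Y-\hat Y\|_{\cS^2}^2+\E\int_0^t|(Z_s-\hat Z_s)\sigma(X_s)|^2ds\le C\,\E\Big[|Y_t-\hat Y_t|^2+\Big(\int_0^t|\pi_s|ds\Big)^2\Big].
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{sde} and Theorem \ref{rep}, every square integrable martingale is a constant plus an integral with respect to $M^X$. By (A3), $f$ is Lipschitz in $(y,z\sigma)$, so the usual fixed point argument applies, see \cite{P}. For \eqref{stab}, apply It\^o's formula to $e^{\lambda s}|Y_s-\hat Y_s|^2$ with $\lambda$ large, use the Burkholder--Davis--Gundy inequality, and bound $2\int|Y-\hat Y||\pi|$ by $\kappa\sup|Y-\hat Y|^2+\kappa^{-1}(\int|\pi|)^2$ with $\kappa$ small.
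\end{proof}

\subsection{Compactness of the coefficients}

Given $\eps_n\to0$, we write $g^n$, $X^n$, \dots\ for $g^{\eps_n}$, $X^{\eps_n}$, \dots\ Condition (B) is not assumed for the moment.

\begin{lemma}\label{comp}
Every sequence $\eps_n\to0$ has a subsequence for which there is a triple $(\sigma^\infty,b^\infty,f^\infty)$ satisfying (A), possibly with other constants, such that $\sigma^\infty=(2a^\infty)^{1/2}$ and, with $\rho^\infty=1/a^\infty_{00}$,
\begin{equation}\label{weak}
\rho^n\rightharpoonup\rho^\infty,\qquad\rho^ng^n\rightharpoonup\rho^\infty g^\infty\quad\text{for }g=a,b,f.
\end{equation}
If $a\ge K^{-1}I$, then $a^\infty\ge K^{-1}I$. Under (B) one can take the triple $(\bar\sigma,\bar b,\bar f)$.
\end{lemma}

\begin{proof}
A diagonal extraction gives \eqref{weak} for rational $(x_2,y,z)$, and defines $\rho^\infty$ and $g^\infty$ for these values. Since $\rho a_{00}=1$, we have $\rho^\infty a^\infty_{00}=1$. For a bounded interval $U$ let
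$$\mu(r,x_2)=\frac{\rho^n(r,x_2)}{|U|^{-1}\int_U\rho^n(r',x_2)dr'},\qquad g_{n,U}=\frac1{|U|}\int_U\mu\,g^n\,dr,\qquad\sigma_{n,U}=(2a_{n,U})^{1/2}.$$
By Lebesgue's differentiation theorem, $g^\infty(x_1,\cdot)=\lim_{U\downarrow x_1}\lim_ng_{n,U}$ at all rational points, for $x_1$ outside a null set. We check that $(\sigma_{n,U},b_{n,U},f_{n,U})$ satisfies (A) uniformly in $n$ and $U$.

The density $\mu$ lies in $[K^{-2},K^2]$ and is locally Lipschitz in $x_2$, uniformly in $r$, $n$ and $U$. This gives all the bounds, and the required regularity of $b_{n,U}$ and $f_{n,U}$ in $x_2$. The Lipschitz condition in $z$ follows from the Cauchy--Schwarz inequality, which yields $|U|^{-1}\int_U\mu|z\sigma^n|dr\le|z\sigma_{n,U}|$. Finally, define $T(x_2):\R^{d+1}\to L^2(U,dr/|U|;\R^k)$ by $T(x_2)\zeta=\sqrt\mu\,(\sigma^n)^\top\zeta$. Then $\sigma_{n,U}=(T^*T)^{1/2}$, and $T$ is locally Lipschitz in Hilbert--Schmidt norm, uniformly in $n$ and $U$. By Theorem \ref{ay}, so is $\sigma_{n,U}$.

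These inequalities, and ellipticity if it is assumed, pass to the limit. We extend the limits by continuity to all $(x_2,y,z)$, and on the exceptional set of $x_1$ we give them their values at one fixed nonexceptional point. By equicontinuity, \eqref{weak} holds for all $(x_2,y,z)$. Under (B), $g^\infty(x_1,\cdot)=\bar g(x_1,\cdot)$ for almost every $x_1$. As $\bar g$ is constant in $x_1$ on each half-line, $(\bar\sigma,\bar b,\bar f)$ satisfies (A).
\end{proof}

In the next two subsections we fix a sequence satisfying \eqref{weak}, and $(t,x,\cH)$. By \eqref{mom} the laws of $X^n$ are tight. After a further extraction, Skorokhod's theorem allows us to assume that $X^n\to X$ uniformly on $[0,t]$, almost surely, for some process $X$. Each process keeps its own filtration. Estimates \eqref{mom} and \eqref{occ} hold for $X$; for the second one it is enough to pass to the limit with $h\in C_c(\R)$.

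\subsection{Identification of the limit of the forward component}

Call a family of Borel functions $g(x_1,x_2)$ \emph{tame} if they are bounded by a common polynomial in $|x_2|$, and if the functions $g(x_1,\cdot)$ have a common modulus of continuity on each $B_R$.

\begin{lemma}\label{aver}
Let $(g^n)_{n\le\infty}$ be tame, with $\rho^ng^n\rightharpoonup\rho^\infty g^\infty$. Then for every $p<\infty$,
$$\int_0^\cdot g^n(X^n_r)\,dr\longrightarrow\int_0^\cdot g^\infty(X_r)\,dr\quad\text{in }\cS^p.$$
\end{lemma}

\begin{proof}
By \eqref{mom} it suffices to prove uniform convergence in probability.

\emph{Step 1.} The family $h_n=\frac12\rho^n(g^n-g^\infty)$ is tame, $h_n\rightharpoonup0$, and
$$(g^n-g^\infty)(X^n_r)\,dr=h_n(X^n_r)\,d[X^{1,n}]_r.$$
Fix $c\in\R^d$, and let $V_n''=h_n(\cdot,c)$ with $V_n(0)=V_n'(0)=0$. The functions $V_n'$ are equi-Lipschitz and tend to $0$ pointwise, hence locally uniformly. By the It\^o--Tanaka formula,
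$$I_n(s,c):=\int_0^sh_n(X^{1,n}_r,c)\,d[X^{1,n}]_r=2\Big(V_n(X^{1,n}_s)-V_n(x_1)-\int_0^sV_n'(X^{1,n}_r)\,dX^{1,n}_r\Big).$$
Thus $\sup_s|I_n(s,c)|\to0$ in probability.

Let $\delta>0$. Choose $R$ such that each $X^{2,n}$ stays in $B_R$ with probability at least $1-\delta$. Choose $\kappa$ such that $|h_n(\cdot,c)-h_n(\cdot,c')|\le\delta$ for $c,c'\in B_R$ with $|c-c'|\le2\kappa$, and a finite $\kappa$-net $(c_j)$ of $B_R$. By tightness, we can divide $[0,t]$ into $L$ intervals such that, for each $n$ and with probability at least $1-\delta$, the oscillation of $X^{2,n}$ on every interval is at most $\kappa$. On each interval, replace $X^{2,n}$ by a nearby point of the net. With probability at least $1-2\delta$ we get
$$\sup_s\Big|\int_0^s(g^n-g^\infty)(X^n_r)dr\Big|\le2Kt\delta+2L\max_j\sup_s|I_n(s,c_j)|.$$
So the left-hand side tends to $0$ in probability.

\emph{Step 2.} It remains to show that $\int_0^t|g^\infty(X^n_r)-g^\infty(X_r)|dr\to0$ in probability. Fix $R$ and $\delta$. With a continuous partition of unity $(\chi_j)$, approximate $g^\infty$ on $\R\times B_R$ within $\delta$ by a finite sum $\sum_jg^\infty(x_1,c_j)\chi_j(x_2)$. Then approximate each $g^\infty(\cdot,c_j)$ in $L^1(-R,R)$ by a continuous function. We obtain a continuous $\tilde g$ such that $|g^\infty-\tilde g|\le\delta+h(x_1)$ on $[-R,R]\times B_R$, with $\|h\|_{L^1}\le\delta$. The claim is clear for $\tilde g$, and \eqref{mom} and \eqref{occ} control the error uniformly in $n$.
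\end{proof}

\begin{proposition}\label{forward}
$X$ is the weak solution of the SDE with coefficients $(\sigma^\infty,b^\infty)$, and $M^{X^n}\to M^X$ in $\cS^p$ for every $p<\infty$.
\end{proposition}

\begin{proof}
By Lemma \ref{aver}, $M^{X^n}=X^n-x-\int_0^\cdot b^n(X^n)dr$ converges in every $\cS^p$ to $M=X-x-\int_0^\cdot b^\infty(X)dr$. Its bracket converges in the same sense to $2\int_0^\cdot a^\infty(X)dr$. Testing increments against bounded continuous functions of the past, we see that $M$ and $MM^\top-2\int_0^\cdot a^\infty(X)dr$ are martingales in the filtration of $X$. Lemma \ref{sde} identifies the law of $X$.
\end{proof}

\subsection{Convergence for the BSDE}

Let $(Y,Z)$ solve the BSDE driven by $X$ with data $(\cH,f^\infty)$, and let $N=\int_0^\cdot Z\,dM^X$.

\begin{proposition}\label{backward}
$(Y^n,N^n)\to(Y,N)$ in $\cS^2$. If $a\ge K^{-1}I$, then also $\E\int_0^t|Z^n_s-Z_s|^2ds\to0$.
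\end{proposition}

\begin{proof}
Call \emph{elementary} a functional $\zeta_s(w)=\sum_i\zeta^i(w)1_{(t_i,t_{i+1}]}(s)$, where $(t_i)$ is a finite subdivision and $\zeta^i$ is a Borel function of $w|_{[0,t_i]}$ which takes finitely many values and is continuous at almost every $w$ for the law of $X$. For such a functional, almost surely, $\zeta(X^n)=\zeta(X)$ for all large $n$.

Let $\delta>0$. There are elementary functionals $\eta$ and $\zeta$ such that
\begin{equation}\label{dens}
\E\int_0^t\big(|Y_s-\eta_s(X)|^2+|(Z_s-\zeta_s(X))\sigma^\infty(X_s)|^2\big)ds\le\delta.
\end{equation}
Indeed, truncate $Y$ and $Z$, and approximate them by bounded predictable step processes in $L^2$ of the finite measure $(1+|\sigma^\infty(X_s)|^2)ds\,d\PP$. Approximate the value on each step by a bounded continuous function of the past. Finally, round its entries to a fine grid whose nodes are not atoms of their laws.

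Define, forward in time,
$$\hat N^n_s=\int_0^s\zeta_r(X^n)\,dM^{X^n}_r,\qquad\hat Y^n_s=Y_0-\int_0^sf^n\big(X^n_r,\eta_r(X^n),\zeta_r(X^n)\big)dr+\hat N^n_s.$$
These processes are adapted to $X^n$, because $Y_0$ is a constant. Define $\hat N$ and $\hat Y$ in the same way from $X$ and $f^\infty$. By \eqref{dens}, (A3) and Doob's inequality,
\begin{equation}\label{hat}
\|\hat Y-Y\|^2_{\cS^2}+\|\hat N-N\|^2_{\cS^2}\le C\delta.
\end{equation}
Here and below $C$ does not depend on $\delta$, $\eta$, $\zeta$ or $n$.

The integral $\hat N^n$ is a finite sum of increments of $M^{X^n}$ with bounded weights. The Lebesgue integral in $\hat Y^n$ is a finite sum of increments of the processes $\int_0^\cdot f^n(X^n_r,y,z)dr$, where $(y,z)$ ranges over a finite set. Hence Lemma \ref{aver} and Proposition \ref{forward} give
\begin{equation}\label{hatn}
(\hat Y^n,\hat N^n)\to(\hat Y,\hat N)\quad\text{in }\cS^2.
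\end{equation}

Now $(\hat Y^n,\zeta(X^n))$ satisfies the hypothesis of Lemma \ref{bsde} for the $n$-th equation, with $|\pi_s|\le K|\eta_s(X^n)-\hat Y^n_s|$. Since $\cH(X^n)\to\cH(X)=Y_t$ in $L^2$, \eqref{dens}--\eqref{hatn} show that the upper limit of the right-hand side of \eqref{stab} is at most $C\delta$. Therefore
\begin{equation}\label{last}
\limsup_n\Big(\|Y^n-\hat Y^n\|^2_{\cS^2}+\E\int_0^t|(Z^n_s-\zeta_s(X^n))\sigma^n(X^n_s)|^2ds\Big)\le C\delta.
\end{equation}
The second term controls $\|N^n-\hat N^n\|^2_{\cS^2}$. Together with \eqref{hat} and \eqref{hatn}, this proves the first assertion, as $\delta$ is arbitrary. In the elliptic case the matrices $\sigma^\infty$ and $\sigma^n$ can be removed from \eqref{dens} and \eqref{last}, at the cost of a constant. Since $\zeta(X^n)\to\zeta(X)$ in $L^2(ds\,d\PP)$, the second assertion follows.
\end{proof}

The law of $(X^n,Y^n,N^n)$, and in the elliptic case that of $(X^n,Y^n,N^n,Z^n)$, is determined by the law of $X^n$. The limit does not depend on the extraction made for Skorokhod's theorem. So convergence in law holds along every sequence satisfying \eqref{weak}, for all $(t,x,\cH)$. Under (B), every sequence satisfies \eqref{weak} with the limit $(\bar\sigma,\bar b,\bar f)$. This proves (i) and (ii).

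\subsection{Necessity of the Ces\`aro condition}

\begin{lemma}\label{small}
Let $X$ start from $x$ and solve an SDE whose coefficients satisfy (A1) and (A2). If $g$ is tame and $x_1$ is a Lebesgue point of $g(\cdot,x_2)$, then $s^{-1}\E\int_0^sg(X_r)dr\to g(x)$ as $s\to0$.
\end{lemma}

\begin{proof}
Let $\Omega_s=\{\sup_{r\le s}|X_r-x|\le L\sqrt s\}$. By \eqref{mom} and the Cauchy--Schwarz inequality, the complement of $\Omega_s$ contributes at most $C/L$ to $s^{-1}\E\int_0^s|g(X_r)-g(x)|dr$. By tameness and \eqref{occ}, $\Omega_s$ contributes at most
$$o(1)+\frac C{\sqrt s}\int_{|r-x_1|\le L\sqrt s}|g(r,x_2)-g(x)|\,dr=o(1).$$
Let $s\to0$, and then $L\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1} (iii)]
Take any sequence satisfying \eqref{weak}. By Proposition \ref{forward} and Lemma \ref{small}, for every $x_2$ and almost every $x_1$,
$$b^\infty(x)=\lim_{s\to0}s^{-1}\E(X_s-x),\qquad2a^\infty(x)=\lim_{s\to0}s^{-1}\E[X]_s.$$
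By hypothesis the law of $X$ does not depend on the sequence. Hence neither do $a^\infty$, $b^\infty$ and $\rho^\infty=1/a^\infty_{00}$, up to null sets in $x_1$. By Lemma \ref{comp}, the whole families $\rho^\eps$, $\rho^\eps a^\eps$ and $\rho^\eps b^\eps$ converge weakly. This is (B1).

Now fix $(y,z)$ and take $\cH(w)=y+z(w_t-x)$. Apply \eqref{stab} to the limit equation with $\hat Y_s=y+z(X_s-x)$ and $\hat Z=z$. The terminal values agree, so for $t\le1$
$$\|Y-\hat Y\|_{\cS^2}^2+\E\int_0^t|(Z_s-z)\sigma^\infty(X_s)|^2ds\le Ct^2.$$
Taking expectations in the BSDE and using (A3) and \eqref{mom}, we obtain
$$Y_0=y+\E\int_0^t\big(zb^\infty(X_s)+f^\infty(X_s,y,z)\big)ds+O(t^{3/2}).$$
By Lemma \ref{small}, $(Y_0-y)/t\to zb^\infty(x)+f^\infty(x,y,z)$ as $t\to0$, for every $x_2$ and almost every $x_1$. Since $Y_0=\lim_\eps Y^\eps_0$ does not depend on the sequence, neither does $f^\infty$. This gives (B2).
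\end{proof}

\section{Proof of Theorem \ref{th2}}

\subsection{Structure of the normalized operators}

We write $J=(y,q,z,S)$ and $J\phi=(\phi,\partial_t\phi,D\phi,D^2\phi)$. Since $K^{-1}\le\rho^{\alpha\beta}\le K$, the number $G$ lies between $K^{-1}(F-q)$ and $K(F-q)$. So the subsolution inequality for \eqref{full} reads $G\ge0$. By \eqref{Fbar}, the one for \eqref{fullbar} reads
$$G^\iota\ge0\quad\text{for some }\iota\in\{+,-\}\text{ with }\iota x_1\ge0.$$
For supersolutions, the inequalities on $G$ and $G^\iota$ are reversed.

\begin{lemma}\label{struct}
The functions $\cG=G(\xi,\cdot)$, $\xi\in\R$, together with $\cG=G^+$ and $\cG=G^-$, are locally equicontinuous in $(x_2,J)$. They have the following properties, with common constants.
\begin{enumerate}
\item[(a)] $\cG$ is nondecreasing in $S$, and adding $re_0e_0^\top$ to $S$ adds $r$ to $\cG$.
\item[(b)] $|\cG(x_2,0)|\le C\jb{x_2}^\ell$, and
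$$\cG(x_2,J+J')-\cG(x_2,J)\le-\min(Kq',q'/K)+C\big(|y'|+\jb{x_2}|z'|+\jb{x_2}^2|S'|\big).$$
\item[(c)] For each $R$ there is a modulus $\tilde\omega_R$ with the following property. If $|x_2|,|x_2'|,|y|\le R$, $\delta>0$, and
\begin{equation}\label{mat}
\zeta^\top S\zeta-\zeta'^\top S'\zeta'\le\frac3\delta|\zeta-\zeta'|^2\quad\text{for all }\zeta,\zeta'\in\R^{d+1}\text{ with }\zeta_0=\zeta_0',
\end{equation}
then
$$\cG(x_2,y,q,z,S)-\cG(x_2',y,q,z,S')\le\tilde\omega_R\Big(\frac{|x_2-x_2'|^2}\delta+|x_2-x_2'|(1+|q|+|z|)\Big).$$
\end{enumerate}
\end{lemma}

\begin{proof}
All these properties are preserved by infima, suprema, averages and pointwise limits. So we may take $\cG=\rho(\tr(aS)+zb+f-q)$ for a single triple. Equicontinuity, (a) and (b) follow from (A) and $\rho a_{00}=1$. For (c), write $\rho\tr(aS)=\frac12\tr(\Sigma^\top S\Sigma)$ with $\Sigma$ from \eqref{Sigma}. Corresponding columns of $\Sigma(\xi,x_2)$ and $\Sigma(\xi,x_2')$ have the same component of index $0$. By \eqref{mat}, the difference of the second order terms is at most
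$$\frac3{2\delta}|\Sigma(\xi,x_2)-\Sigma(\xi,x_2')|^2\le C_R\frac{|x_2-x_2'|^2}\delta.$$
The other terms are bounded directly by (A).
\end{proof}

We record two consequences. By (a) and (b), for $|x_2|,|y|\le R$,
\begin{equation}\label{crude}
|\cG(x_2,J)-S_{00}|\le C_R\big(1+|q|+|z|+|S-S_{00}e_0e_0^\top|\big).
\end{equation}
Next, let $\Psi=e^{\lambda t}\jb x^j/(T-t)$ for $0\le t<T$. We have $\partial_t\Psi\ge\lambda\Psi$ and $\jb x|D\Psi|+\jb x^2|D^2\Psi|\le C_j\Psi$. By (b), if $\lambda$ is large enough in terms of $j$,
\begin{equation}\label{Psi}
\cG(x_2,J+\mu J\Psi)\le\cG(x_2,J)-\mu\Psi\qquad\text{for all }J\text{ and }\mu\ge0.
\end{equation}

\subsection{The comparison principle}

We prove (i) by contradiction. Suppose that $u>w$ at some point with $t<T$. Points of space-time are written $P=(x_1,\theta)$, where $\theta=(t,x_2)$.

\medskip\noindent\emph{Step 1: localization.}
Take $j$ larger than the growth exponents of $u$ and $w$ on $[0,T]$. Then $\mu=\sup(u-w)/\Psi$ is positive, and is attained at a point $P_0$ with $0<t_0<T$. Replace $u$ by $u-\mu\Psi-|P-P_0|^4$. By \eqref{Psi} and (b), there are a closed ball $Q$ centered at $P_0$ and $c>0$ such that:
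\begin{itemize}
\item $u-w$ vanishes at $P_0$ and is negative elsewhere in $Q$;
\item in the interior of $Q$, $u$ satisfies the subsolution inequality in the form $G^\iota\ge c$.
\end{itemize}
Both functions are bounded on $Q$, which fixes $R$ in (c) and \eqref{crude}. For $0<\delta\le1$ put
$$\gamma=\delta^7,\qquad h(x_1)=\delta\sqrt{x_1^2+\gamma^2},\qquad\Phi(P,P')=u(P)+h(x_1)-w(P')-\frac{|\theta-\theta'|^2}{2\delta}.$$
Let $m_\delta$ be the maximum of $\Phi$ over $\{(P,P')\in Q^2:x_1=x_1'\}$. Then $m_\delta\ge\Phi(P_0,P_0)\ge0$.

Suppose that $P,P'\in Q$ depend on $\delta$, that $\Phi(P,P')\ge0$, and that $x_1-x_1'\to0$ along a sequence $\delta\to0$. Then
\begin{equation}\label{loc}
P,P'\to P_0,\qquad u(P)-w(P')\to0,\qquad|\theta-\theta'|^2/\delta\to0.
\end{equation}
Indeed, $|\theta-\theta'|^2\le C\delta$, so $P$ and $P'$ have the same limit along any convergent subsequence. At this limit $u-w\ge\limsup(u(P)-w(P'))$ by semicontinuity, while $\liminf(u(P)-w(P'))\ge0$. So the limit is $P_0$, and \eqref{loc} follows.

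\medskip\noindent\emph{Step 2: a Lipschitz bound in the normal direction.}
We claim that there is $L$ such that, for all small $\delta$,
\begin{equation}\label{lip}
\Phi(P,P')\le m_\delta+Lr\quad\text{on }Q^2,\qquad\text{where }r=|x_1-x_1'|/\sqrt\delta.
\end{equation}
Take $L\ge2\sup_{\delta}\sup_{Q^2}\Phi$, so that the claim holds where $r\ge1$. Suppose that it fails along a sequence $\delta\to0$. Then the maximum of $\Phi-L(r-r^2/2)$ over $\{r\le1\}$ exceeds $m_\delta$. At a maximum point $(P,P')$ we have $r\ne0$ by the definition of $m_\delta$, and $r\neq1$ by the choice of $L$. By \eqref{loc}, $P$ is interior to $Q$ and $|\theta-\theta'|\le\sqrt\delta$ for small $\delta$. With $P'$ frozen,
$$\phi=\frac{|\theta-\theta'|^2}{2\delta}-h(x_1)+L\Big(r-\frac{r^2}2\Big)$$
is smooth near $P$, and $u-\phi$ has a local maximum at $P$. Since $h$ is convex, $\partial_{x_1}^2\phi\le-L/\delta$. The other second derivatives are bounded by $1/\delta$, and $|\partial_t\phi|+|D\phi|\le(L+3)/\sqrt\delta$ at $P$. The subsolution inequality and \eqref{crude} give
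$$0<-\frac L\delta+C\Big(\frac1\delta+\frac L{\sqrt\delta}\Big),$$
where $C$ depends neither on $L$ nor on $\delta$. If we also choose $L\ge2C$, this is false for small $\delta$. The claim is proved.

\medskip\noindent\emph{Step 3: doubling the normal variable.}
Let now $(P,P')$ maximize $\Phi-(x_1-x_1')^2/(2\gamma)$ over $Q^2$. The maximum is at least $m_\delta$, so \eqref{lip} yields
\begin{equation}\label{close}
|x_1-x_1'|\le2L\gamma/\sqrt\delta.
\end{equation}
In particular \eqref{loc} applies, and both points are interior for small $\delta$. Set
$$q=\frac{t-t'}\delta,\qquad z=\Big(\frac{x_1-x_1'}\gamma,\frac{x_2-x_2'}\delta\Big),\qquad\text{so that}\quad|q|+|z|\le\frac C{\sqrt\delta}.$$
Apply Theorem \ref{ci} to $u+h$ and $w$ in the variables $(x_1/\sqrt\gamma,\theta/\sqrt\delta)$. Return to the original variables and keep the spatial blocks $S$, $S'$ of the two matrices. They satisfy \eqref{mat}, hence $S_{00}\le S'_{00}$. All their other entries are bounded by $3/\sqrt{\gamma\delta}=3\delta^{-4}$. Since $G^+$ and $G^-$ are continuous, the viscosity inequalities hold for the limiting jets. Using (a), we find signs $\iota,\iota'$ with $\iota x_1\ge0$ and $\iota'x_1'\ge0$ such that
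\begin{equation}\label{two}
\begin{aligned}
G^\iota\big(x_2,u(P),q,z-h'(x_1)e_0^\top,S\big)&\ge c+h''(x_1),\\
G^{\iota'}\big(x_2',w(P'),q,z,S'\big)&\le0.
\end{aligned}
\end{equation}

Suppose first that $\iota\ne\iota'$. Subtracting the inequalities \eqref{two}, and using \eqref{crude} and $S_{00}\le S_{00}'$, we get $h''(x_1)\le C\delta^{-4}$. On the other hand $x_1x_1'\le0$, so that $|x_1|\le2L\gamma/\sqrt\delta$ by \eqref{close}. Hence, for some $c'>0$,
$$h''(x_1)=\frac{\delta\gamma^2}{(x_1^2+\gamma^2)^{3/2}}\ge\frac\delta\gamma\Big(1+\frac{4L^2}\delta\Big)^{-3/2}\ge c'\delta^{-9/2}.$$
The two bounds are incompatible for small $\delta$.

Therefore $\iota=\iota'$ for small $\delta$. Since $h''\ge0$ and $|h'|\le\delta$, we deduce from \eqref{two}, (b) and (c) that
$$c\le C\big(\delta+|u(P)-w(P')|\big)+\tilde\omega_R\Big(\frac{|x_2-x_2'|^2}\delta+C\frac{|x_2-x_2'|}{\sqrt\delta}\Big).$$
By \eqref{loc} the right-hand side tends to $0$. This contradiction proves (i). \qed

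\subsection{Existence and convergence}

\begin{lemma}\label{barrier}
For all $x^0\in\R^{d+1}$ and $\eta>0$ there are smooth functions $\phi_-$, $\phi_+$ of polynomial growth, independent of $\eps$, with $\phi_\pm(0,x^0)=H(x^0)\pm\eta$ and the following property. Every subsolution of \eqref{full} with $u(0,\cdot)\le H$ is below $\phi_+$, and every supersolution with $w(0,\cdot)\ge H$ is above $\phi_-$. Moreover \eqref{full} has a viscosity solution.
\end{lemma}

\begin{proof}
Choose an integer $i\ge\ell/2$ and $L$ such that $|H(x)-H(x^0)|\le\eta+L|x-x^0|^{2i}$ for all $x$. Put
$$\phi_\pm=H(x^0)\pm\big(\eta+L|x-x^0|^{2i}+V\big),\qquad V=L'te^{\lambda't}\jb x^{2i}.$$
We have $\partial_tV\ge L'\jb x^{2i}+\lambda'V$. By (b),
$$\pm G(\xi,x_2,J\phi_\pm)\le C\jb x^{2i}+CV-K^{-1}\partial_tV\le0$$
for all $\xi$, if $L'$ and $\lambda'$ are large. Suppose that a subsolution $u$ exceeds $\phi_+$ somewhere. As in Step 1 above, $\phi_++\mu\Psi$ touches $u$ from above at a positive time, for suitable $\Psi$ and $\mu>0$. Then \eqref{Psi} gives $0\le-\mu\Psi$, which is absurd. The argument for $\phi_-$ is symmetric.

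Existence follows from Perron's method \cite[Lemmas 4.2 and 4.4]{CIL}. The supremum of all subsolutions with $u(0,\cdot)\le H$ has a subsolution as upper envelope and a supersolution as lower envelope. It lies between $\phi_-$ and $\phi_+$ for all $(x^0,\eta)$, so both envelopes equal $H$ at $t=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2} (ii) and (iii)]
Let $(v^\eps)$ be any family of solutions, and set
$$\overline v(P)=\limsup_{\eps\to0,\,P'\to P}v^\eps(P'),\qquad\underline v(P)=\liminf_{\eps\to0,\,P'\to P}v^\eps(P').$$
By Lemma \ref{barrier} these functions have polynomial growth and equal $H$ at $t=0$. We show that $\overline v$ is a subsolution of \eqref{fullbar}.

Let $\overline v-\phi$ have a local maximum at $\hat P=(\hat x_1,\hat t,\hat x_2)$, with $\hat t>0$. We may assume that it is strict and equal to $0$. Put $\hat J=J\phi(\hat P)$. Let $g$ be a continuous monotone function equal to $G^+(\hat x_2,\hat J)$ on $[1,\infty)$ and to $G^-(\hat x_2,\hat J)$ on $(-\infty,-1]$. Define $\chi\in C^2(\R)$ by
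$$\chi''(\xi)=g(\xi)-G(\xi,\hat x_2,\hat J),\qquad\chi(0)=\chi'(0)=0.$$
By (C), $\chi'(\xi)=o(|\xi|)$ at infinity, so $\eps^2\chi(x_1/\eps)\to0$ in $C^1_{\rm loc}$. Along some sequence $\eps\to0$, the function $(v^\eps)^*-\phi-\eps^2\chi(x_1/\eps)$ therefore has local maximum points $P^\eps\to\hat P$ with $(v^\eps)^*(P^\eps)\to\overline v(\hat P)$. Let $\xi^\eps=x_1^\eps/\eps$. The subsolution inequality at $P^\eps$, property (a) and equicontinuity give
$$0\le G(\xi^\eps,\hat x_2,\hat J)+\chi''(\xi^\eps)+o(1)=g(\xi^\eps)+o(1).$$
If $\hat x_1\ne0$ has sign $\iota$, then $g(\xi^\eps)=G^\iota(\hat x_2,\hat J)$ for small $\eps$. If $\hat x_1=0$, we use $g\le\max_\iota G^\iota(\hat x_2,\hat J)$. In both cases we obtain the required inequality.

In the same way $\underline v$ is a supersolution. By (i), $\overline v\le\underline v$. So $v=\overline v=\underline v$ is a continuous solution, and $v^\eps\to v$ locally uniformly. Uniqueness follows from (i).
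\end{proof}

\section{Proof of Theorem \ref{th3}}

Fix $p>d+3$ and let $Q_T=(0,T)\times\R^{d+1}$. For $x^0\in\R^{d+1}$ put $\psi(x)=e^{-\jb{x-x^0}}$, and define
$$\|h\|_{(p)}=\sup_{x^0}\|\psi h\|_{L^p(Q_T)},\qquad\|u\|_{(2,p)}=\sup_{x^0}\|\psi u\|_{W^{1,2}_p(Q_T)}.$$
Constants in this section depend neither on $\eps$ nor on $x^0$. The Sobolev embedding gives $|u|+|Du|\le C\|u\|_{(2,p)}$. Summing over unit cubes, we also have
\begin{equation}\label{weight}
\|\jb{x-x^0}\psi h\|_{L^2(Q_T)}+\|\jb{x-x^0}\psi h\|_{L^p(Q_T)}\le C\|h\|_{(p)}.
\end{equation}
Conjugation by $\psi$ only adds bounded lower order terms to a linear equation. So, for coefficients as in Theorem \ref{kik}, the problem $\partial_tu=\tr(aD^2u)+Du\,B+cu+h$, $u(0,\cdot)=u_0$, is uniquely solvable in these spaces, and
\begin{equation}\label{lin}
\|u\|_{(2,p)}\le C\big(\|h\|_{(p)}+\|u_0\|_{C^2_b}\big).
\end{equation}
Under (D) this applies to $a^\eps$ and to $\bar a$. We shall repeatedly write a difference $f(x,u,Du)-f(x,u',Du')$ as $D(u-u')B+c(u-u')$, with $B$ and $c$ bounded.

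\subsection{Regularity of the averaged solution}

\begin{lemma}\label{reg}
The functions $v^\eps$ and $v$ solve \eqref{semi} and its averaged version almost everywhere. On $Q_T$,
$$\|v^\eps\|_{(2,p)}+\|v\|_{(2,p)}+\|D^2D_{x_2}v\|_{(p)}\le C,\qquad|\partial_tv|+\sqrt t\,|D\partial_tv|\le C.$$
\end{lemma}

\begin{proof}
We work on $(0,T+1)$. For $\kappa\in[0,1]$, consider
$$\mathcal T_\kappa u=\partial_tu-\tr(a^\eps D^2u)-Du\,b^\eps-\kappa f^\eps(x,u,Du)$$
on the functions with $\|u\|_{(2,p)}<\infty$ and $u(0,\cdot)=H$. By \eqref{lin}, $\mathcal T_0$ is onto and $\|u-u'\|_{(2,p)}\le C\|\mathcal T_\kappa u-\mathcal T_\kappa u'\|_{(p)}$. Also $\mathcal T_\kappa-\mathcal T_{\kappa'}$ is Lipschitz with constant $C|\kappa-\kappa'|$. Finitely many applications of the contraction principle show that $\mathcal T_1$ is onto. So \eqref{semi} has a solution, whose norm is bounded by \eqref{lin}. By the It\^o--Krylov formula \cite[Ch.~2]{K1} and Lemma \ref{bsde}, this solution equals $Y^\eps_0$. The same argument applies to $v$.

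The functions $\bar a$ and $\bar b$ are Lipschitz in $x_2$, and so is $\bar f$ for bounded $(y,z)$. Hence a difference quotient of $v$ in a direction of $x_2$ solves a linear equation whose free term is bounded by a translate of $C(1+|D^2v|)$. Its initial value is bounded in $C^2_b$. Thus \eqref{lin} gives the bound on $D^2D_{x_2}v$.

Since $v$ and $Dv$ are bounded, the BSDE and It\^o's formula for $H$ give $|v(\delta,\cdot)-H|\le C\delta$ for $\delta\le1$. Apply \eqref{stab} with the terminal values $v(\delta,X_t)$ and $H(X_t)$. It shows that $u=(v(\cdot+\delta,\cdot)-v)/\delta$ is bounded uniformly in $\delta$. Moreover $u$ solves a homogeneous linear equation. For $0<\tau\le T$ let $\tilde u(s,x)=s\,u(\tau s,\sqrt\tau x)$, $0\le s\le1$. This function vanishes at $s=0$. It solves a linear equation with the bounded free term $u(\tau s,\sqrt\tau x)$, and with coefficients which satisfy the hypotheses of Theorem \ref{kik} uniformly in $\tau$. By \eqref{lin}, $|D\tilde u(1,\cdot)|\le C$, that is, $|Du(\tau,\cdot)|\le C/\sqrt\tau$. Let $\delta\to0$.
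\end{proof}

\subsection{The error estimate}

\emph{Step 1: the residual is a derivative in $x_1$, up to small terms.}
Multiply the equation of $v^\eps$ by $\rho^\eps$ and that of $v$ by $\rho^\pm$. The difference $w=v^\eps-v$ satisfies
$$\rho^\eps\big(\partial_tw-\tr(a^\eps D^2w)-Dw\,B-cw\big)=\mathcal R,\qquad w(0,\cdot)=0,$$
with $B$ and $c$ bounded. Writing $\gamma_g=\rho^\eps g^\eps-(\rho g)^\pm$, the residual is
$$\mathcal R=\tr(\gamma_aD^2v)+Dv\,\gamma_b+\gamma_f(x,v,Dv)-\gamma_1\partial_tv.$$
The entry $(0,0)$ of $\gamma_a$ is zero, so $\partial^2_{x_1}v$ does not occur in $\mathcal R$. Nor does it occur in
$$\Theta=\tr(\Gamma^\eps_aD^2v)+Dv\,\Gamma^\eps_b+\Gamma^\eps_f(x,v,Dv)-\Gamma^\eps_1\partial_tv.$$
By Lemma \ref{reg} we may therefore differentiate $\Theta$ in $x_1$. We obtain
$$\mathcal R=\partial_{x_1}\Theta+\mathcal R_1+\Gamma^\eps_1\,\partial_{x_1}\partial_tv,\qquad|\Theta|+|\mathcal R_1|\le C\Delta_\eps(1+|x_1|)\big(1+|D^2v|+|D^2D_{x_2}v|\big).$$
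For the term $\Gamma_f^\eps$, split the difference quotient into an increment in $x_1$ and an increment in $(y,z)$. The second is controlled by the definition of $\Delta_\eps$. The first converges to $\gamma_f(x,v,Dv)$ almost everywhere, because $\gamma_f$ is Lipschitz in $(y,z)$, so that almost every $x_1$ is a Lebesgue point for all $(y,z)$ at once.

\medskip\noindent\emph{Step 2: divergence form.}
Define $A_{00}=1$ and, for $i,j\ge1$,
$$A_{0j}=0,\qquad A_{j0}=2\rho^\eps a^\eps_{0j},\qquad A_{ij}=\rho^\eps a^\eps_{ij}.$$
The symmetric part of $A$ is $\rho^\eps a^\eps$, which is uniformly elliptic. In $\sum\partial_i(A_{ij}\partial_jw)$ the nonconstant entries are differentiated only in $x_2$. So this expression differs from $\rho^\eps\tr(a^\eps D^2w)$ by first order terms with bounded coefficients.

Fix $x^0$ and a number $\Lambda>\Delta_\eps(1+|x_1^0|)$. For $\lambda$ large, $U=e^{-\lambda t}\psi w$ belongs to $W^{1,2}_2(Q_T)$, vanishes at $t=0$, and solves
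\begin{equation}\label{div}
\rho^\eps\partial_tU=\sum_{i,j}\partial_i(A_{ij}\partial_jU)+DU\,B'+c'U+\partial_{x_1}h_0+h_1+h_2,
\end{equation}
with $B'$, $c'$ bounded and $c'\le0$. Here
$$h_0=e^{-\lambda t}\psi\Theta,\qquad h_1=e^{-\lambda t}(\psi\mathcal R_1-\Theta\,\partial_{x_1}\psi),\qquad h_2=e^{-\lambda t}\psi\,\Gamma^\eps_1\,\partial_{x_1}\partial_tv.$$
By Lemma \ref{reg} and \eqref{weight}, the norms of $h_0$ and $h_1$ in $L^2(Q_T)$ and $L^p(Q_T)$ are at most $C\Lambda$, and $|h_2|\le C\Lambda/\sqrt t$.

\medskip\noindent\emph{Step 3: truncation.}
Choose a constant $L$ such that $|h_2|\le\rho^\eps L\Lambda/(2\sqrt t)$. For $\kappa>0$ let
$$U_\kappa=\big(U-L\Lambda\sqrt t-\kappa\Lambda\big)^+,\qquad E_\kappa=\{U_\kappa>0\}\subset Q_T.$$
The set $E_\kappa$ is bounded, since $w$ is. Multiply \eqref{div} by $U_\kappa$ and integrate. The weight $\rho^\eps$ does not depend on $t$, the term $c'UU_\kappa$ is nonpositive, and $h_2$ is absorbed by the time derivative of $L\Lambda\sqrt t$. Young's inequality and Gronwall's lemma give
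\begin{equation}\label{energy}
\sup_{t\le T}\|U_\kappa(t)\|^2_{L^2}+\|DU_\kappa\|^2_{L^2(Q_T)}\le C\int_{E_\kappa}(h_0^2+h_1^2)\le C\Lambda^2\min\big(1,|E_\kappa|^{1-2/p}\big).
\end{equation}
Taking $\kappa=1/2$, we get $|E_1|\le C$. Let $r=2(d+3)/(d+1)$. By the parabolic Sobolev inequality \cite[Ch.~II, \S3]{LSU}, the left-hand side of \eqref{energy} controls $\|U_\kappa\|^2_{L^r(Q_T)}$. Hence
$$|E_{\kappa'}|\le C(\kappa'-\kappa)^{-r}|E_\kappa|^{r(1/2-1/p)},\qquad\kappa'>\kappa\ge1.$$
The last exponent exceeds $1$, because $p>d+3$. By Lemma \ref{stamp}, $|E_\kappa|=0$ for some $\kappa\le C$. Thus $U\le C\Lambda$, and in the same way $-U\le C\Lambda$. Evaluate at $x=x^0$ and let $\Lambda$ decrease to $\Delta_\eps(1+|x^0_1|)$. This proves (i).

\subsection{Optimality}

In the situation of (ii) we have $\rho=2$, $\bar f=0$ and $v=0$. Since $\varphi$ is nonincreasing,
$$|\Gamma^\eps_f(x)|=2\int_0^{|x_1|}\varphi(r/\eps)\,dr\le2(1+|x_1|)\int_0^1\varphi(r/\eps)\,dr,$$
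and the other $\Gamma^\eps_g$ vanish. For $t/2\le s\le t$, the density of a real Brownian motion at time $s$ is bounded below on $[0,1]$. Hence, for some $c_t>0$,
$$v^\eps(t,0)=\int_0^t\E\,\varphi\big(|X^{1,\eps}_s|/\eps\big)\,ds\ge2c_t\int_0^1\varphi(r/\eps)\,dr\ge c_t\Delta_\eps.$$
This completes the proof of Theorem \ref{th3}. \qed

\appendix
\section{Appendix: quoted results}

\begin{theorem}[{\cite[Theorem III.4.29]{JS}}]\label{rep}
Let $X$ be a weak solution of an SDE with a deterministic starting point, and suppose that it is unique in law. Then every square integrable martingale of the augmented filtration of $X$ has the form $c+\int_0^\cdot Z\,dM^X$, with $c$ constant and $Z$ predictable.
\end{theorem}

\begin{theorem}[Araki and Yamagami \cite{AY}]\label{ay}
If $T_1,T_2$ are Hilbert--Schmidt operators between two Hilbert spaces, then $\|(T_1^*T_1)^{1/2}-(T_2^*T_2)^{1/2}\|_{HS}\le\sqrt2\,\|T_1-T_2\|_{HS}$.
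\end{theorem}

\begin{theorem}[{\cite[Theorem 3.2]{CIL}}]\label{ci}
Let $u$ and $-w$ be upper semicontinuous on an open subset of a Euclidean space, and let $u(P)-w(P')-\frac12|P-P'|^2$ have a local maximum at $(P,P')$. Then there are symmetric matrices $S,S'$ such that $(P-P',S)$ belongs to the closed second order superjet of $u$ at $P$, $(P-P',S')$ belongs to the closed subjet of $w$ at $P'$, and
$$-3\begin{pmatrix}I&0\\0&I\end{pmatrix}\le\begin{pmatrix}S&0\\0&-S'\end{pmatrix}\le3\begin{pmatrix}I&-I\\-I&I\end{pmatrix}.$$
\end{theorem}

\begin{theorem}[a special case of Kim and Krylov \cite{KiK}]\label{kik}
Let $2<p<\infty$. Let $a(x)$ be Borel and symmetric, with $K^{-1}I\le a\le KI$, and $K$-Lipschitz in $x_2$. Let $B(t,x)$ and $c(t,x)$ be Borel and bounded by $K$. For every $h\in L^p(Q_T)$ there is a unique $u\in W^{1,2}_p(Q_T)$ such that
$$\partial_tu=\tr(aD^2u)+Du\,B+cu+h,\qquad u(0,\cdot)=0.$$
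It satisfies $\|u\|_{W^{1,2}_p(Q_T)}\le C(d,p,K,T)\|h\|_{L^p(Q_T)}$.
\end{theorem}

\begin{lemma}[{\cite[Lemme 4.1]{St}}]\label{stamp}
Let $\phi\ge0$ be nonincreasing on $[1,\infty)$, with $\phi(\kappa')\le C(\kappa'-\kappa)^{-r}\phi(\kappa)^s$ for $\kappa'>\kappa\ge1$, where $r>0$ and $s>1$. Then $\phi(1+\kappa_0)=0$, where $\kappa_0^r=C\phi(1)^{s-1}2^{rs/(s-1)}$.
\end{lemma}

\end{document}
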